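\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\La}{\Lambda}

\title{A duality inequality between $\Lambda$-coalescents\\
and branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a $\La$-coalescent comes down from infinity
exactly when the associated continuous-state branching process dies out.
The proof shows that the two processes are in Laplace duality up to a
factor $e^{-t\La([0,1])}$. It uses two moments of the binomial
distribution and the forward equation of a finite Markov chain, and it
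applies to every finite measure $\La$. Schweinsberg's criterion is a
consequence. So are the small-time estimates which Berestycki, Berestycki
and Limic obtained by a lookdown coupling. The same computation also gives
the almost sure speed of coming down from infinity.
\end{abstract}

\section{Introduction and main results}

The $\La$-coalescents of Pitman \cite{pit99} and Sagitov \cite{sag99}
describe the ancestry of a population in which many lineages may merge at
once; see \cite{ensaios} for a survey. For some measures $\La$, infinitely
many lineages are reduced to finitely many in an arbitrarily short time.
Bertoin and Le Gall \cite{blg3} noticed that Schweinsberg's criterion
\cite{sch1} for this behavior coincides with Grey's criterion \cite{grey}
for the extinction of a certain continuous-state branching process (CSBP),
and they asked for a probabilistic reason. Berestycki, Berestycki and Limic
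\cite{bbl2} found one by coupling the genealogies of the two processes.

The purpose of this paper is to give a simpler one. We prove an inequality
between the Laplace transform of the number of blocks of the coalescent and
the survival probability of the CSBP. Letting the Laplace variable tend to
zero gives the theorem of Bertoin and Le Gall. Evaluating at two other
values gives its quantitative version from \cite{bbl2}.

Throughout, $e^{-\infty}=0$, and integrands containing the factor $x^{-2}$
are extended to $x=0$ by continuity.

\subsection{Coming down from infinity and extinction}

Fix a finite measure $\La$ on $[0,1]$, with total mass
\[
c:=\La([0,1]).
\]
Atoms at $0$ and at $1$ are allowed. We leave aside the trivial case $c=0$,
in which both processes below are constant. The standard $\La$-coalescent
is a process of partitions of $\{1,2,\ldots\}$, started from the partition
into singletons. Its restriction to $\{1,\ldots,n\}$ is a Markov chain in
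which, when $b$ blocks are present, each set of $k\ge2$ of them merges at
rate
\[
\lambda_{b,k}:=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\La(dx).
\]
Write $N^n(t)$ for the number of blocks of this restriction at time $t$. As
$n\to\infty$ it increases to the total number of blocks $N^\La(t)$, which
is nonincreasing in $t$. We say that the coalescent \emph{comes down from
infinity} if, almost surely, $N^\La(t)<\infty$ for every $t>0$.
Schweinsberg's condition is
\begin{equation}\label{Esch}
\sum_{b\ge2}\frac1{\gamma_b}<\infty,\qquad\text{where }
\gamma_b:=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}.
\end{equation}

The associated CSBP $(Z_t,t\ge0)$, whose definition is recalled in
Section~\ref{Scsbp}, has branching mechanism
\begin{equation}\label{Dpsi}
\psi(q):=\int_{[0,1]}(e^{-qx}-1+qx)\,x^{-2}\La(dx),\qquad q\ge0.
\end{equation}
We write $\P_z$ for its law when $Z_0=z$, and say that it \emph{becomes
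extinct} if it hits $0$ in finite time $\P_z$-almost surely. This property
does not depend on $z>0$, as will be seen below. Grey's condition is
\begin{equation}\label{Egrey}
\int_1^\infty\frac{dq}{\psi(q)}<\infty.
\end{equation}
The following is Theorem~1 of \cite{bbl2}, with the criteria of
\cite{sch1} and \cite{grey} included in the statement.

\begin{theorem}[Bertoin and Le Gall \cite{blg3}; Schweinsberg \cite{sch1};
Grey \cite{grey}]\label{Tmain}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] the $\La$-coalescent comes down from infinity;
\item[\rm(ii)] the CSBP with branching mechanism $\psi$ becomes extinct;
\item[\rm(iii)] condition \eqref{Egrey} holds;
\item[\rm(iv)] condition \eqref{Esch} holds.
\end{itemize}
\end{theorem}

We prove all of these equivalences from the definitions of the two
processes. The link between (i) and (ii) is the next result, which to our
knowledge is new.

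\begin{theorem}\label{Tdual}
For all $t>0$ and $z>0$,
\begin{equation}\label{Edual}
e^{-ct}\,\P_z(Z_t>0)\;\le\;
\E\bigl[1-e^{-z(N^\La(t)-1)}\bigr]\;\le\;\P_z(Z_t>0).
\end{equation}
\end{theorem}

Let us compare this with the earlier proofs. Bertoin and Le Gall check
analytically that (iii) and (iv) are equivalent. That step is short, and
our Lemma~\ref{Lmoments} is a variant of it. To say anything about the
coalescent, however, they need Schweinsberg's theorem, whose two
implications have separate proofs, one of them through the Kochen--Stone
lemma. The coupling of \cite{bbl2} avoids Schweinsberg's theorem. It relies
instead on the lookdown construction \cite{dk99,seven}, on Lamperti's time
change, and on an embedding of the lookdown process in a continuum random
tree \cite{bbs,duleg}. A third method, designed for the speed of coming
down, is the martingale analysis of $\log N^\La$ in \cite{bbl1}, which
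Bansaye \cite{bansaye} extended by stochastic calculus. In \cite{bbl1} it
takes the criterion as known, and requires a truncation of $\La$,
logarithmic moments of binomial variables and a pathwise stability lemma.
None of these tools is needed here. Both implications come from a single
estimate on the generator (Lemma~\ref{Lgen}), with no truncation, stopping
time or zero--one law.

The passage from generators to semigroups is the classical duality argument
with an error term; see Ethier and Kurtz \cite[Section~4.4]{ek}. The idea
of using a duality to exchange the boundary $0$ of one process for the
boundary $\infty$ of another is also known. It is applied to exact
dualities by Foucart \cite{foucart} and by Foucart and Zhou \cite{fz}, for
example. What we add is that the coalescent and the CSBP, although not
exactly dual, are dual up to an error which is bounded uniformly in the
states of both.

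\medskip
\textit{Organization of the paper.}
Section~\ref{Sprelim} computes the action of each process on exponential
functions. Theorems~\ref{Tdual} and~\ref{Tmain} are proved in
Section~\ref{Sdual}. Section~\ref{Sspeed}, which is not needed for
Theorem~\ref{Tmain}, derives the small-time estimates of \cite{bbl2} and
the almost sure asymptotics of \cite{bbl1}.

\section{Preliminaries}\label{Sprelim}

\subsection{Laplace transform of a CSBP}\label{Scsbp}

The facts in this subsection are classical. By \eqref{Dpsi}, the function
$\psi$ is convex, $\psi(0)=0$, and $0<\psi(q)\le cq^2/2$ for $q>0$. Hence
$\psi(q)/q$ is nondecreasing, and $1/\psi$ is not integrable at $0$. For
$q>0$ and $t\ge0$ we may therefore define $u_t(q)\in(0,q]$ by
\begin{equation}\label{Du}
\int_{u_t(q)}^q\frac{dy}{\psi(y)}=t.
\end{equation}
By definition, $Z$ is the c\`adl\`ag Markov process on $[0,\infty)$,
absorbed at $0$, for which
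\[
\E_z[e^{-qZ_t}]=e^{-zu_t(q)}.
\]
Differentiating \eqref{Du} gives $\partial_tu=-\psi(u)$ and
$\partial_qu=\psi(u)/\psi(q)$. Thus
$\partial_te^{-zu}=-\psi(q)\,\partial_qe^{-zu}$, that is,
\begin{equation}\label{Eforward}
\frac{d}{dt}\,\E_z[e^{-qZ_t}]=\E_z\bigl[Z_t\,\psi(q)\,e^{-qZ_t}\bigr].
\end{equation}
This also holds for $q=0$, where both sides vanish.

For $t>0$, let $v(t)\in(0,\infty]$ be the increasing limit of $u_t(q)$ as
$q\to\infty$. Then
\begin{equation}\label{Esurv}
\P_z(Z_t>0)=1-e^{-zv(t)},\qquad z>0.
\end{equation}
Now let $q\to\infty$ in \eqref{Du}. If \eqref{Egrey} fails, then
$v(t)=\infty$ for every $t$, so almost surely $Z$ never hits $0$. If
\eqref{Egrey} holds, then $v(t)$ is finite and
\begin{equation}\label{Dv}
\int_{v(t)}^\infty\frac{dq}{\psi(q)}=t .
\end{equation}
In that case $v$ decreases from $v(0+)=\infty$ to $v(\infty)=0$, and $Z$
becomes extinct by \eqref{Esurv}. This is Grey's argument for the
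equivalence of (ii) and (iii).

\subsection{Generator of the number of blocks}

It is convenient to count only the blocks which do not contain the
integer~$1$. The process $N^{n+1}(t)-1$ is a Markov chain on
$\{0,\ldots,n\}$, started from $n$, with generator
\[
Gf(m)=\sum_{j=1}^m r_{m,j}\,\bigl(f(m-j)-f(m)\bigr),\qquad
r_{m,j}:=\binom{m+1}{j+1}\lambda_{m+1,j+1}.
\]
Note that $\sum_j j\,r_{m,j}=\gamma_{m+1}$. The comparison of $\gamma$ with
$\psi$ goes back to \cite{blg3}, and a bound of order $m$ on their
difference is used in \cite[Section~4]{bbl1}. The shift by one gives the
difference the sign that we need.

\begin{lemma}\label{Lmoments}
For every integer $m\ge1$,
\[
\sum_{j=1}^m j(j+1)\,r_{m,j}=c\,m(m+1)
\qquad\text{and}\qquad
0\le\gamma_{m+1}-\psi(m)\le cm .
\]
\end{lemma}

\begin{proof}
Let $B_x$ be binomial with parameters $m+1$ and $x$, so that
$r_{m,j}=\int\P(B_x=j+1)\,x^{-2}\La(dx)$. The identity follows from
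$\E[B_x(B_x-1)]=m(m+1)x^2$. Since
$\E[(B_x-1)_+]=(m+1)x-1+(1-x)^{m+1}$, we also have
\[
\gamma_{m+1}-\psi(m)
=\int_{[0,1]}\bigl[x+(1-x)^{m+1}-e^{-mx}\bigr]\,x^{-2}\La(dx).
\]
As $(1-x)^m\le e^{-mx}$, the bracket is at most $x(1-e^{-mx})\le mx^2$. It
is nonnegative because, by convexity of $y\mapsto y^m$,
\[
x\cdot1^m+(1-x)\cdot(1-x)^m\ge(1-x+x^2)^m\ge e^{-mx}.\qedhere
\]
\end{proof}

The next lemma says that $G$ acts on $e^{-zm}$, as a function of $m$,
almost as the CSBP acts on it in \eqref{Eforward}, as a function of $z$.

\begin{lemma}\label{Lgen}
Let $f_z(m):=e^{-zm}$. For every real $z\ge0$ and every integer $m\ge0$,
\[
0\le Gf_z(m)-z\,\psi(m)\,e^{-zm}\le c\,(1-e^{-zm}).
\]
\end{lemma}

\begin{proof}
All terms vanish if $m=0$. If $m\ge1$, the middle expression multiplied by
$e^{zm}$ equals
\begin{equation}\label{Esplit}
z\bigl(\gamma_{m+1}-\psi(m)\bigr)+\sum_{j=1}^m r_{m,j}\,(e^{zj}-1-zj).
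\end{equation}
By Lemma~\ref{Lmoments}, the first term lies in $[0,czm]$. For
$1\le j\le m$ and $p\ge2$ we have
$(j/m)^p\le(j/m)^2\le\frac{j(j+1)}{m(m+1)}$. Comparing power series term by
term, we get
\[
0\le e^{zj}-1-zj\le\frac{j(j+1)}{m(m+1)}\,(e^{zm}-1-zm).
\]
By Lemma~\ref{Lmoments} again, the sum in \eqref{Esplit} lies in
$[0,c(e^{zm}-1-zm)]$. Hence \eqref{Esplit} lies in $[0,c(e^{zm}-1)]$, as
claimed.
\end{proof}

\section{The duality inequality}\label{Sdual}

\subsection{Proof of Theorem~\ref{Tdual}}

We run the coalescent for time $s$, run an independent CSBP for the
remaining time $t-s$, and differentiate in $s$.

Fix $t>0$, $z>0$ and $n\ge1$. Let $M_s:=N^{n+1}(s)-1$, and let $Z$ be
independent of $M$, with $Z_0=z$. For $0\le s\le t$ set
\[
F(s):=\E\bigl[1-e^{-M_sZ_{t-s}}\bigr]
=\sum_{m=0}^n\P(M_s=m)\,\E_z\bigl[1-e^{-mZ_{t-s}}\bigr].
\]
This is a finite sum of products of continuously differentiable functions.
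We differentiate the first factors by the forward equation of the finite
chain $M$, and the second factors by \eqref{Eforward}. This gives
\[
-F'(s)=\E\Bigl[(Gf_{Z_{t-s}})(M_s)
-Z_{t-s}\,\psi(M_s)\,e^{-M_sZ_{t-s}}\Bigr].
\]
By Lemma~\ref{Lgen}, $0\le-F'(s)\le cF(s)$. So $F(s)$ is nonincreasing and
$e^{cs}F(s)$ is nondecreasing, whence $e^{-ct}F(0)\le F(t)\le F(0)$.
Written out, this is
\[
e^{-ct}\,\E_z\bigl[1-e^{-nZ_t}\bigr]\le
\E\bigl[1-e^{-z(N^{n+1}(t)-1)}\bigr]\le\E_z\bigl[1-e^{-nZ_t}\bigr].
\]
Letting $n\to\infty$, we obtain \eqref{Edual} by monotone convergence.
\qed

\subsection{Proof of Theorem~\ref{Tmain}}

We saw in Section~\ref{Scsbp} that (ii) and (iii) are equivalent. As
$z\to0$, the middle term of \eqref{Edual} tends to $\P(N^\La(t)=\infty)$,
by bounded convergence.

If $Z$ becomes extinct, then $v(t)<\infty$, so $\P_z(Z_t>0)\to0$ as $z\to0$
by \eqref{Esurv}. The upper bound in \eqref{Edual} gives
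$\P(N^\La(t)=\infty)=0$ for each $t>0$. Since $N^\La$ is nonincreasing, the
coalescent comes down from infinity.

If $Z$ does not become extinct, then $\P_z(Z_t>0)=1$ for all $z,t>0$. The
lower bound in \eqref{Edual} gives $\P(N^\La(t)=\infty)\ge e^{-ct}>0$, so
the coalescent does not come down from infinity. Thus (i) and (ii) are
equivalent.

Finally, $\psi(m)\ge m\psi(1)$ for $m\ge1$, so Lemma~\ref{Lmoments} gives
\[
\psi(m)\le\gamma_{m+1}\le\bigl(1+c/\psi(1)\bigr)\,\psi(m).
\]
Since $\psi$ is increasing, (iii) and (iv) are equivalent by the integral
test. \qed

\begin{remark}
When $\La(\{1\})=0$, Pitman \cite{pit99} showed that a coalescent which
does not come down from infinity almost surely has infinitely many blocks
at all times. We have not used this fact. For general $\La$ the factor
$e^{-ct}$ in \eqref{Edual} cannot be improved, since the lower bound is an
equality for $\La=c\delta_1$.
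\end{remark}

\begin{remark}
Theorem~\ref{Tdual} can be read as a comparison of two random times. Let
$K\ge1$ be a geometric variable, independent of the coalescent, with
$\P(K>m)=e^{-zm}$. Let $\tau$ be the first time at which at most $K$ blocks
remain. The middle term of \eqref{Edual} is
$\P(N^\La(t)>K)=\P(\tau>t)$. Therefore, in the stochastic order,
\[
\min(\zeta,\eta)\preceq\tau\preceq\zeta,
\]
where $\zeta$ is the extinction time of $Z$ under $\P_z$, and $\eta$ is an
independent exponential variable of rate $c$. This is a statement about
laws. Unlike the construction of \cite{bbl2}, it does not match the two
genealogies path by path.
\end{remark}

\section{Consequences for the number of blocks}\label{Sspeed}

In this section we assume \eqref{Egrey}, so that $v$ is finite and given by
\eqref{Dv}. Set
\[
Y(t):=\frac{N^\La(t)-1}{v(t)},\qquad
g(y):=(e^{-y}-e^{-1})^2=e^{-2y}-2e^{-1}e^{-y}+e^{-2}.
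\]
The function $e^{-y}$ is decreasing, with slope at most $-e^{-2}$ on
$[0,2]$. Hence, for $\eps\in(0,1)$ and $y\ge0$,
\begin{equation}\label{Eg}
|y-1|>\eps\quad\Longrightarrow\quad g(y)\ge e^{-4}\eps^2 .
\end{equation}

\subsection{Small-time estimates}

\begin{proposition}\label{Pfixed}
For all $t>0$ and $\eps\in(0,1)$,
\[
\P\bigl(|Y(t)-1|>\eps\bigr)\le e^4ct/\eps^2 .
\]
In particular, $N^\La(t)/v(t)\to1$ in probability as $t\to0$.
\end{proposition}

\begin{proof}
Take $z=\theta/v(t)$ in \eqref{Edual}, where $\theta>0$. By \eqref{Esurv}
we have $\P_z(Z_t>0)=1-e^{-\theta}$, and so
\[
e^{-\theta}\le\E[e^{-\theta Y(t)}]\le e^{-\theta}+ct .
\]
The upper bound for $\theta=2$ and the lower bound for $\theta=1$ give
$\E[g(Y(t))]\le ct$. Now apply \eqref{Eg} and Markov's inequality. The last
claim follows because $v(t)\to\infty$.
\end{proof}

\begin{coro}\label{Cmono}
Let $(\widetilde N(t),t>0)$ be any nonincreasing process such that
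$\widetilde N(t)$ has the law of $N^\La(t)$ for each fixed $t$. Then for
every $\rho>1$, almost surely,
\[
\liminf_{t\to0}\frac{\widetilde N(t)}{v(\rho t)}\ge1
\qquad\text{and}\qquad
\limsup_{t\to0}\frac{\widetilde N(t)}{v(t/\rho)}\le1 .
\]
\end{coro}

\begin{proof}
Let $t_k:=\rho^{-k}$. Since $\sum_kt_k<\infty$, Proposition~\ref{Pfixed}
and the Borel--Cantelli lemma show that $\widetilde N(t_k)/v(t_k)\to1$
almost surely. For $t_{k+1}<t\le t_k$, monotonicity of $\widetilde N$ and
of $v$ gives
\[
\frac{\widetilde N(t)}{v(\rho t)}\ge\frac{\widetilde N(t_k)}{v(t_k)}
\qquad\text{and}\qquad
\frac{\widetilde N(t)}{v(t/\rho)}\le
\frac{\widetilde N(t_{k+1})}{v(t_{k+1})}.\qedhere
\]
\end{proof}

\begin{remark}
The quantitative form of Theorem~\ref{Tmain} in \cite{bbl2} is
Proposition~15 there. Its almost sure part concerns the number $N^X(t)$ of
types at time $t$ in the lookdown process of \cite{dk99} driven by $\La$.
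This number is nonincreasing, because no type is ever created. It has the
law of $N^\La(t)$, because the driving Poisson process, read backwards from
time $t$, is the Poisson construction of the coalescent. So
Corollary~\ref{Cmono} with $\rho=(1+\eps)/(1-\eps)$ gives that part, with
the constants $1/(1\pm\eps)$ improved to $1$. Proposition~\ref{Pfixed}
implies the remaining part. It also gives Proposition~17 of \cite{bbl2},
without the regularity assumption on $v$ made there.
\end{remark}

\subsection{Almost sure asymptotics}

Lemma~\ref{Lgen} also yields Theorem~1 of \cite{bbl1}, which the coupling
does not reach (see \cite[Remark~16]{bbl2}). We borrow from \cite{bbl1} the
idea that the monotonicity of $\psi(q)/q$ pulls the number of blocks toward
$v$. As in \cite{bansaye}, we control a squared distance to the
deterministic flow, uniformly in the starting point. Using the bounded
function $g$ in place of a logarithm makes any further estimate
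unnecessary.

\begin{proposition}\label{Pmax}
For all $T>0$ and $\eps\in(0,1)$,
\[
\P\Bigl(\,\sup_{0<t\le T}|Y(t)-1|>\eps\Bigr)\le e^4cT/\eps^2 .
\]
In particular, $N^\La(t)/v(t)\to1$ almost surely as $t\to0$.
\end{proposition}

\begin{proof}
Fix $n\ge1$, and let $Y_n(t):=(N^{n+1}(t)-1)/u_t(n)$, so that $Y_n(0)=1$.
Write $u=u_t(n)$, $y=m/u$ and
\[
h(t,m):=g(y)=f_{2/u}(m)-2e^{-1}f_{1/u}(m)+e^{-2}.
\]
Applying the upper bound of Lemma~\ref{Lgen} to $f_{2/u}$ and the lower
bound to $f_{1/u}$, we get $Gh\le c-g'(y)\psi(m)/u$. Since
$\partial_tu=-\psi(u)$, we also have $\partial_th=g'(y)\,y\,\psi(u)/u$.
Therefore
\[
\partial_th+Gh\le c-\frac{g'(y)}{u}\,\bigl(\psi(yu)-y\psi(u)\bigr)\le c.
\]
The last inequality holds because $g'(y)$ and $\psi(yu)-y\psi(u)$ are both
nonnegative for $y\ge1$, and both nonpositive for $0\le y\le1$.

By Dynkin's formula for a finite chain, $g(Y_n(t))+c(T-t)$, $0\le t\le T$,
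is thus a nonnegative right-continuous supermartingale started from $cT$.
The maximal inequality and \eqref{Eg} give
\[
\P\Bigl(\,\sup_{0\le t\le T}|Y_n(t)-1|>\eps\Bigr)\le e^4cT/\eps^2 .
\]
On every sample path, $Y_n(t)\to Y(t)$ for all $t>0$. So if
$|Y(t)-1|>\eps$ for some $t\in(0,T]$, the event above occurs for all large
$n$, and the stated bound follows from Fatou's lemma. Letting $T\to0$ shows
that $\limsup_{t\to0}|Y(t)-1|\le\eps$ almost surely. Since $\eps$ is
arbitrary and $v(t)\to\infty$, the last claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bansaye}
V.~Bansaye (2019). Approximation of stochastic processes by nonexpansive
flows and coming down from infinity. \emph{Ann. Appl. Probab.}
\textbf{29}. arXiv:1511.07396.

\bibitem{bbl1}
J.~Berestycki, N.~Berestycki and V.~Limic (2010). The $\La$-coalescent
speed of coming down from infinity. \emph{Ann. Probab.} \textbf{38},
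207--233.

\bibitem{bbl2}
J.~Berestycki, N.~Berestycki and V.~Limic (2014). A small-time coupling
between $\La$-coalescents and branching processes. \emph{Ann. Appl.
Probab.} \textbf{24}, 449--475.

\bibitem{bbs}
J.~Berestycki, N.~Berestycki and J.~Schweinsberg (2007). Beta-coalescents
and continuous stable random trees. \emph{Ann. Probab.} \textbf{35},
1835--1887.

\bibitem{ensaios}
N.~Berestycki (2009). \emph{Recent Progress in Coalescent Theory}. Ensaios
Matem\'aticos \textbf{16}.

\bibitem{blg3}
J.~Bertoin and J.-F.~Le Gall (2006). Stochastic flows associated to
coalescent processes III: Limit theorems. \emph{Illinois J. Math.}
\textbf{50}, 147--181.

\bibitem{seven}
M.~Birkner, J.~Blath, M.~Capaldo, A.~Etheridge, M.~M\"ohle,
J.~Schweinsberg and A.~Wakolbinger (2005). Alpha-stable branching and
beta-coalescents. \emph{Electron. J. Probab.} \textbf{10}, 303--325.

\bibitem{dk99}
P.~Donnelly and T.~G.~Kurtz (1999). Particle representations for
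measure-valued population models. \emph{Ann. Probab.} \textbf{27},
166--205.

\bibitem{duleg}
T.~Duquesne and J.-F.~Le Gall (2002). \emph{Random Trees, L\'evy Processes
and Spatial Branching Processes}. Ast\'erisque \textbf{281}.

\bibitem{ek}
S.~N.~Ethier and T.~G.~Kurtz (1986). \emph{Markov Processes:
Characterization and Convergence}. Wiley, New York.

\bibitem{foucart}
C.~Foucart (2019). Continuous-state branching processes with competition:
duality and reflection at infinity. \emph{Electron. J. Probab.}
\textbf{24}.

\bibitem{fz}
C.~Foucart and X.~Zhou (2020). On the boundary classification of
$\La$-Wright--Fisher processes with frequency-dependent selection.
arXiv:2012.08578.

\bibitem{grey}
D.~R.~Grey (1974). Asymptotic behaviour of continuous time, continuous
state-space branching processes. \emph{J. Appl. Probab.} \textbf{11},
669--677.

\bibitem{pit99}
J.~Pitman (1999). Coalescents with multiple collisions. \emph{Ann.
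Probab.} \textbf{27}, 1870--1902.

\bibitem{sag99}
S.~Sagitov (1999). The general coalescent with asynchronous mergers of
ancestral lines. \emph{J. Appl. Probab.} \textbf{36}, 1116--1125.

\bibitem{sch1}
J.~Schweinsberg (2000). A necessary and sufficient condition for the
$\La$-coalescent to come down from infinity. \emph{Electron. Commun.
Probab.} \textbf{5}, 1--11.

\end{thebibliography}

\end{document}
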